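\documentclass[12pt]{amsart}
\usepackage[left=1in, right=1in, top=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\Det}{\mathcal{D}^{\mathrm{et}}(\varphi_\Delta,G_\Delta,E_\Delta)}
\newcommand{\Rep}{\mathrm{Rep}_{\mathbb{F}_p}(\mathcal{G}_\Delta)}
\DeclareMathOperator{\Gal}{Gal}
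\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[Good Reduction of Multivariable $(\varphi,\Gamma)$-modules]
{Good Reduction of Multivariable $(\varphi,\Gamma)$-modules\\
and Products of Galois Groups:\\
A Short Proof for Imperfect Residue Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider finitely many complete discretely valued fields of mixed characteristic $(0,p)$ whose residue fields are finitely generated over $\Fp$. By a theorem of Ray, Wei and Z\'abr\'adi, the mod $p$ representations of the product of their absolute Galois groups are classified by multivariable \'etale $(\varphi,\Gamma)$-modules. We give a short proof. Linear algebra in a field of Hahn series shows that an \'etale module acquires good reduction after a finite extension of each factor. The reduction is then trivialized with Cartier operators and Lang's theorem. No form of Drinfeld's lemma is assumed.

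\medskip
\noindent\textit{R\'esum\'e.} Nous donnons une d\'emonstration courte de l'\'equivalence de Ray, Wei et Z\'abr\'adi, en montrant que tout $(\varphi,\Gamma)$-module \'etale multivariable acquiert bonne r\'eduction apr\`es une extension finie de chaque facteur.
\end{abstract}


\maketitle

\section{Introduction}

\subsection{Motivation}

Fontaine \cite{Fontaine} described the mod $p$ Galois representations of a $p$-adic field by modules over a field of Laurent series. Modules over Laurent series in several variables arise in attempts to extend the $p$-adic Langlands correspondence beyond $\GL_2(\mathbb{Q}_p)$. They correspond to representations of \emph{products} of Galois groups. Passing from a representation to a module is Galois descent. The difficulty is in the other direction, where one must show that every \'etale module becomes trivial after a finite extension of each factor. This paper gives a direct proof of that statement. We first recall the two existing approaches.

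\subsection{The work of Z\'abr\'adi \cite{Zabradi} and of Ray, Wei and Z\'abr\'adi \cite{RWZ}}

Z\'abr\'adi proved the equivalence for powers of $\Gal(\overline{\mathbb{Q}}_p/\mathbb{Q}_p)$. He uses the action of $\Gamma$ and algebraic $K$-theory to show that \'etale modules are stably free. He then builds a series of lattices $D^{++}$, $D^+$, $D^+_{\overline\alpha}$, $D^{+*}_{\overline\alpha}$, $D_0$, applies induction on the number of variables modulo each power of a variable $X_\alpha$, and controls the denominators in the projective limit.

Ray, Wei and Z\'abr\'adi adapted this argument to imperfect residue fields $k_\alpha$, starting from the one-variable theory of Andreatta \cite{Andreatta} and Scholl \cite{Scholl}. The induction is more delicate there. Reduction modulo $X_\alpha$ gives a completed tensor product of $k_\alpha$ with the ring in the other variables. For infinite $k_\alpha$ this is larger than the algebraic tensor product used in \cite[\S5.2]{RWZ}: it contains $\sum_n t^nX_\beta^n$ with $t\in k_\alpha$ transcendental.

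\subsection{The work of Carter, Kedlaya and Z\'abr\'adi \cite{CKZ} and of Marquis \cite{Marquis}}

For finite extensions of $\mathbb{Q}_p$, Carter, Kedlaya and Z\'abr\'adi deduce the equivalence from Drinfeld's lemma for perfectoid spaces \cite{Kedlaya} and a perfectoid Riemann extension theorem, and then descend from perfect coefficient rings. Marquis adapts their method to the Lubin--Tate setting.

\subsection{The work in this paper}

We prove the main theorem of \cite{RWZ}, under the same hypotheses, as Theorem \ref{thm:main}. It is an equivalence between $\Fp$-representations of $\cG_\Delta=\prod_{\alpha\in\Delta}\Gal(\overline{L}_\alpha/L_\alpha)$ and \'etale $(\varphi_\Delta,G_\Delta)$-modules over
\[
E_\Delta=k_\Delta\llbracket X_\alpha\mid\alpha\in\Delta\rrbracket\Big[\textstyle\prod_\alpha X_\alpha^{-1}\Big],\qquad k_\Delta=\bigotimes_{\alpha\in\Delta}k_\alpha .
\]
The modules are only assumed finitely generated, and the group action is not assumed continuous. We trivialize an \'etale module $D$ in three moves.

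\begin{enumerate}
\item[i)] The ramification of $D$ along $X_\alpha=0$ is invariant under the other partial Frobenii. By linear algebra it therefore comes from the field $k_\alpha((X_\alpha))$, and a finite extension of that field removes it (Proposition \ref{prop:unram}).
\item[ii)] An unramified module has an \'etale lattice $D^+$ over the power series ring (Proposition \ref{prop:lattice}).
\item[iii)] Setting all $X_\alpha$ equal to $0$ gives an \'etale module over $k_\Delta$. It becomes trivial after finite extensions of the $k_\alpha$ (Proposition \ref{prop:residue}), and a fixed basis lifts to $D^+$.
\end{enumerate}

There is a single lattice, and no induction on the variables $X_\alpha$. The three moves use neither the action of $G_\Delta$ nor perfectoid spaces. Apart from the field of norms, which is needed to state the theorem, we quote only classical algebra: Lang's theorem, Krasner's lemma, the algebraic closedness of Hahn series, and basic commutative algebra and descent.

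Several ingredients have antecedents. The plan imitates the description of tame covers by Abhyankar's lemma and purity \cite[XIII, \S5]{SGA1}. Lemma \ref{lem:hahn} is a local analogue of the field of moduli argument for covers of curves (see \cite[\S2]{Koeck}). The closest statements to i) that we know are the local variants of Drinfeld's lemma of Genestier and Lafforgue \cite[\S4]{GL}, for iterated Laurent series over a finite field. The lattice $D^+$ is that of Colmez \cite{Colmez} and Z\'abr\'adi. Move ii) amounts to a case of Zariski--Nagata purity, which we prove directly from the freeness of Frobenius, as in \cite[Proposition 2.10]{Zabradi}. The statement over $k_\Delta$ in iii) is a form of Drinfeld's lemma \cite{Drinfeld} for spectra of fields. We prove it with Anderson's idea of a nucleus for Cartier operators \cite{Anderson}. The formal parts of Section \ref{sec:equiv} follow \cite{Fontaine,Zabradi,RWZ}.

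\section{Kummer Towers and Fields of Characteristic $p$}

Let $L$ be a complete discretely valued field of mixed characteristic $(0,p)$. We keep the standing assumption of \cite[\S2]{RWZ}.

\begin{hypothesis}\label{hyp}
The residue field $k_L$ is finitely generated over $\Fp$.
\end{hypothesis}

Choose a complete subfield $K\subseteq L$ with uniformizer $p$ and residue field $k_L$, and lifts $t_1,\dots,t_d\in K$ of a $p$-basis of $k_L$. Put $L_\infty=\bigcup_nL(\mu_{p^n},t_1^{1/p^n},\dots,t_d^{1/p^n})$ and
\[
\cG_L=\Gal(\overline L/L),\qquad \cH_L=\Gal(\overline L/L_\infty),\qquad G_L=\cG_L/\cH_L .
\]
The group $G_L$ is a closed subgroup of $\mathbb{Z}_p^\times\ltimes\mathbb{Z}_p^d$, hence a compact $p$-adic Lie group.

\begin{theorem}[{\cite[\S\S1.3, 2.3]{Scholl}, \cite[Corollary 6.4]{Andreatta}}]
The field of norms $E_L$ of $L_\infty$ is a complete discretely valued field of characteristic $p$, with residue field finite over $k_L$. The group $\cG_L$ acts on $E_L^\sep$, preserving the valuation and the subfield $E_L$. This action identifies $\cH_L$ with $\Gal(E_L^\sep/E_L)$ as a topological group.
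\end{theorem}

We need two classical facts about fields of characteristic $p$.

\begin{lemma}[{Lang; see \cite[Proposition 4.1.1]{Katz}}]\label{lem:lang}
Let $W$ be a finite dimensional vector space over a field $k$ of characteristic $p$. Let $\varphi\colon W\to W$ be a Frobenius-semilinear map whose image spans $W$. Then $k'\otimes_kW$ has a $\varphi$-fixed basis for some finite Galois extension $k'/k$.
\end{lemma}

Over any extension of $k'$, the fixed vectors are then the $\Fp$-linear combinations of this basis. Below, $\cK^\ur$ denotes the maximal unramified extension of a complete discretely valued field $\cK$.

\begin{lemma}\label{lem:inertia}
Let $F$ be a field with algebraic closure $C$, and put $\cK=F((X))$. Inside an algebraically closed field containing $C((X))$, we have
\begin{enumerate}
\item[(a)] $C((X))^\sep=C((X))\,\cK^\sep$;
\item[(b)] $\cK^\sep\cap C((X))E=\cK^\ur E$ for every subfield $E\subseteq\cK^\sep$.
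\end{enumerate}
\end{lemma}

\begin{proof}
The compositum $C\cK$ is purely inseparable over $F^\sep\cK=\cK^\ur$. It is henselian, with completion $C((X))$. By Krasner's lemma, restriction is therefore an isomorphism from $\Gal(C((X))^\sep/C((X)))$ onto $\Gal(\cK^\sep/\cK^\ur)$. Its injectivity gives (a) and its surjectivity gives (b).
\end{proof}

\section{Multivariable $(\varphi,\Gamma)$-modules}

\subsection{Rings of Laurent series}\label{sec:rings}

Let $\Delta$ be a finite set. For each $\alpha\in\Delta$ take a field $L_\alpha$ as above, with groups $\cG_\alpha,\cH_\alpha,G_\alpha$ and field of norms $E_\alpha$. Write $\cG_\Delta,\cH_\Delta,G_\Delta$ for the products of these groups. Let $E_\alpha^+$, $k_\alpha$ and $X_\alpha$ be the valuation ring, the residue field and a uniformizer of $E_\alpha$. Unadorned tensor products are over $\Fp$. Put $X_\Delta=\prod_\alpha X_\alpha$ and
\[
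E_\Delta^+=\varprojlim_n\bigotimes_{\alpha\in\Delta}E_\alpha^+/(X_\alpha^n),\qquad E_\Delta=E_\Delta^+[X_\Delta^{-1}].
\]
This is the ring called $E_{L,\Delta}$ in \cite{RWZ}. The Frobenius of the factor $E_\alpha^+$ induces the partial Frobenius $\varphi_\alpha$. The product $\varphi_s=\prod_\alpha\varphi_\alpha$ is the $p$-th power map. The group $G_\Delta$ acts factor by factor.

A choice of coefficient fields $k_\alpha\subseteq E_\alpha^+$ gives
\[
E_\Delta^+=k_\Delta\llbracket X_\alpha\mid\alpha\in\Delta\rrbracket,\qquad k_\Delta=\bigotimes_{\alpha\in\Delta}k_\alpha .
\]
By Hypothesis \ref{hyp}, $k_\Delta$ is a localization of a smooth $\Fp$-algebra. So it is noetherian and a finite product of domains, and so is $E_\Delta^+$. Each $k_\alpha$ is finite over $k_\alpha^p$, so $k_\Delta$ and $E_\Delta^+$ are finite free over their subrings of $p$-th powers. Each $\varphi_\alpha$ is injective on these rings, since $\varphi_s$ is.

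By a \emph{finite extension} $E'$ we mean a family of finite extensions $E_\alpha\subseteq E'_\alpha\subseteq E_\alpha^\sep$. We call it Galois if each member is Galois. The $E'_\alpha$ are again complete discretely valued fields with finitely generated residue fields. They define rings $E'^+_\Delta$ and $E'_\Delta$ with partial Frobenii, to which the preceding paragraph applies. (The new coefficient fields need not contain the old ones.) As $E'^+_\alpha$ is finite free over $E^+_\alpha$, the ring $E'^+_\Delta$ is finite free over $E_\Delta^+$, and
\begin{equation}\label{eq:basechange}
E'_\Delta=E_\Delta\otimes_{\bigotimes_\alpha E_\alpha}\bigotimes_\alpha E'_\alpha .
\end{equation}
Put $E_\Delta^\sep=\varinjlim_{E'}E'_\Delta$. It carries commuting actions of $\cG_\Delta$ and of the $\varphi_\alpha$.

Recall that a finite faithfully flat $R$-algebra $R'$, with an action of a finite group $Q$, is \emph{Galois} if the natural map $R'\otimes_RR'\to\prod_QR'$ is bijective. Galois descent \cite[\S6.2, Example B]{BLR} says that $R'\otimes_R-$ and $(-)^Q$ are then quasi-inverse equivalences between $R$-modules and $R'$-modules with a semilinear $Q$-action. Being Galois is preserved by tensor products and by base change. So for Galois $E'$, formula \eqref{eq:basechange} shows that $E'_\Delta$ is Galois over $E_\Delta$, with group $\prod_\alpha\Gal(E'_\alpha/E_\alpha)$. Passing to the limit, we get
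\begin{equation}\label{eq:Hinv}
(E_\Delta^\sep)^{\cH_\Delta}=E_\Delta ,
\end{equation}
and likewise with any $E'_\Delta$ as the base ring.

\subsection{\'Etale modules}

Let $\tau$ be an endomorphism of a ring $R$. A $\tau$-semilinear operator on an $R$-module $M$, also written $\tau$, is \emph{\'etale} if its linearization $R\otimes_{\tau,R}M\to M$ is bijective. This property is preserved by composition and by equivariant base change. If $\tau$ is injective on $R$ and $u_1,\dots,u_m$ is a basis of $R$ over $\tau(R)$, it says that every $x\in M$ has a unique expression
\begin{equation}\label{eq:cartier}
x=\sum_{j=1}^m u_j\,\tau(\psi_jx),\qquad \psi_jx\in M .
\end{equation}
The maps $\psi_j$ are the \emph{Cartier operators}.

An \emph{\'etale $\varphi_\Delta$-module} over $E_\Delta$, $E_\Delta^+$ or $k_\Delta$ is a finitely generated module with commuting \'etale operators $\varphi_\alpha$ $(\alpha\in\Delta)$. It is \emph{trivial} if it has a basis fixed by all the $\varphi_\alpha$. An \emph{\'etale $(\varphi_\Delta,G_\Delta)$-module} is an \'etale $\varphi_\Delta$-module over $E_\Delta$ with a semilinear action of $G_\Delta$ that commutes with the $\varphi_\alpha$. These form the category $\Det$. We write $\Rep$ for the category of continuous finite dimensional $\Fp$-representations of $\cG_\Delta$.

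\section{Integrality Properties}

Throughout this section, $D$ is an \'etale $\varphi_\Delta$-module over $E_\Delta$.

\subsection{Projectivity}

The following is standard.

\begin{lemma}\label{lem:proj}
A finitely generated module over a noetherian $\Fp$-algebra is projective if it admits an \'etale Frobenius-semilinear operator. In particular, $D$ is projective.
\end{lemma}

\begin{proof}
Fitting ideals commute with base change. So each Fitting ideal $J$ of the module is generated by the $p$-th powers of its elements. Hence $J=J^2$, and $J$ is generated by an idempotent. On each connected component, all Fitting ideals are thus $(0)$ or $(1)$. This implies projectivity \cite[Proposition 20.8]{Eisenbud}.
\end{proof}

\subsection{Removing the ramification}

The \emph{boundary primes} of $E_\Delta^+$ are the finitely many primes minimal over $(X_\Delta)$. They are the ideals $\fp=(1-b,X_\alpha)$, where $\alpha\in\Delta$ and $b$ is a primitive idempotent of $k_\Delta$. The completed local ring at $\fp$ and its fraction field are
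\[
\cO_\fp=F\llbracket X_\alpha\rrbracket,\qquad \cK_\fp=F((X_\alpha)),\qquad\text{where } F=\Frac\big(bk_\Delta\llbracket X_\beta\mid\beta\ne\alpha\rrbracket\big).
\]
An element of $E_\Delta$ lies in $E_\Delta^+$ if and only if its image lies in $\cO_\fp$ for every $\fp$. We call $D$ \emph{unramified} if $\cK_\fp^\ur\otimes_{E_\Delta}D$ has a $\varphi_s$-fixed basis for every $\fp$.

Fix $\fp=(1-b,X_\alpha)$, and write $X=X_\alpha$ and $k=k_\alpha$. Let $C$ be an algebraic closure of $F$, and let $\overline k$ be the algebraic closure of $k$ in $C$. The injective endomorphism $\prod_{\beta\neq\alpha}\varphi_\beta$ permutes the finitely many idempotents of $k_\Delta$. So some power
\[
\sigma=\prod_{\beta\ne\alpha}\varphi_\beta^f,\qquad f\geq1,
\]
fixes $b$. It induces an endomorphism of $F$, which we extend to $C$. Let
\[
\Omega=C((X^{\mathbb{Q}}))
\]
be the field of Hahn series, that is, of sums $\sum_{i\in\mathbb{Q}}c_iX^i$ with well-ordered support. It is algebraically closed \cite{MacLane}. We let $\sigma$ act on $\Omega$ through the coefficients. The map $E_\Delta\to\cK_\fp\subseteq\Omega$ then commutes with $\sigma$.

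\begin{lemma}\label{lem:fixed}
The fixed field $C^\sigma$ is contained in $\overline k$.
\end{lemma}

\begin{proof}
Put $q=p^f$. We use two observations.
\begin{enumerate}
\item[(1)] A $\sigma$-fixed element that is algebraic over a $\sigma$-stable field $F_0$ is algebraic over $F_0^\sigma$. Indeed, $\sigma$ fixes its minimal polynomial.
\item[(2)] A Laurent series fixed by $\sum a_it^i\mapsto\sum\sigma(a_i)t^{qi}$ is constant. Indeed, its support $I\subseteq\mathbb{Z}$ satisfies $I=qI$.
\end{enumerate}
Let $\kappa=\Frac(bk_\Delta)$. The field $F$ embeds in the iterated Laurent series field over $\kappa$ in the variables $X_\beta$ $(\beta\neq\alpha)$. So $F^\sigma=\kappa^\sigma$ by (2). Choose a transcendence basis $z_1,\dots,z_r$ of $\kappa/k$ among the elements of the $k_\beta$ $(\beta\ne\alpha)$. Then $\sigma z_i=z_i^q$, so $k(z_1,\dots,z_r)^\sigma=k$, again by (2). By (1), $C^\sigma$ is algebraic over $F^\sigma=\kappa^\sigma$, and $\kappa^\sigma$ is algebraic over $k$.
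\end{proof}

The next lemma is the key to the proof.

\begin{lemma}\label{lem:hahn}
Let $N\subseteq\Omega$ be a finite dimensional $C((X))$-subspace with $\sigma(N)\subseteq N$. Then
\[
N=C((X))\otimes_{C^\sigma((X))}N^\sigma .
\]
\end{lemma}

\begin{proof}
For $r\in\mathbb{Q}$ define
\[
\ell_r\colon\Omega\to C((X)),\qquad \ell_r\Big(\sum_{i\in\mathbb{Q}}c_iX^i\Big)=\sum_{i\in\mathbb{Z}}c_{r+i}X^i .
\]
These maps are $C((X))$-linear, they commute with $\sigma$, and their common kernel is zero. Hence some of them form a basis of the dual of $N$. They give an isomorphism $N\cong C((X))^n$ commuting with $\sigma$. For $C((X))^n$ the assertion is clear.
\end{proof}

\begin{proposition}\label{prop:unram}
There is a finite extension $E'$ such that $E'_\Delta\otimes_{E_\Delta}D$ is unramified.
\end{proposition}

\begin{proof}
Fix $\fp$ as above and put $\cK=\cK_\fp$. Let $T$ be the set of $\varphi_s$-fixed vectors in $\Omega\otimes_{E_\Delta}D$. By Lemma \ref{lem:lang}, $T$ is finite, lies in $\cK^\sep\otimes_{E_\Delta}D$, and contains a basis of that space. Choose a basis of $\cK\otimes_{E_\Delta}D$, and let $S\subseteq\cK^\sep$ be the finite set of all coordinates of elements of $T$.

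The operator $\sigma\otimes\sigma$ commutes with $\varphi_s$, so it maps $T$ to $T$. Its matrix $A$ in the chosen basis is invertible over $\cK$, because $D$ is \'etale. If $y$ is the coordinate column of an element of $T$, then so is $A\sigma(y)$. Hence $\sigma(S)\subseteq\cK(S)$. It follows that
\[
N=C((X))(S)
\]
is a finite separable extension of $C((X))$ that is stable under $\sigma$.

By Lemma \ref{lem:hahn}, $N$ is the base change of the field $N^\sigma$. So $N^\sigma$ is finite and separable over $C^\sigma((X))$, which lies in $\overline k((X))$ by Lemma \ref{lem:fixed}. Lemma \ref{lem:inertia}(a), applied to $k$, gives a finite Galois extension $E(\fp)$ of $E_\alpha=k((X))$ with $N^\sigma\subseteq\overline k((X))E(\fp)$. Thus $S\subseteq C((X))E(\fp)$. Lemma \ref{lem:inertia}(b), applied to $F$, now gives
\begin{equation}\label{eq:split}
S\subseteq\cK_\fp^\ur E(\fp).
\end{equation}

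For each $\alpha$, choose $E'_\alpha$ containing a copy of $E(\fp)$ for each of the finitely many boundary primes $\fp$ that contain $X_\alpha$. Let $\fp'$ be a boundary prime of $E'^+_\Delta$, with $X_\alpha\in\fp'$. Since $E'^+_\Delta$ is finite free over $E_\Delta^+$, the prime $\fp'$ lies over a boundary prime $\fp\ni X_\alpha$, and $\cK_{\fp'}$ is a finite extension of $\cK_\fp$ containing $E'_\alpha$. Embed it in $\Omega$ over $\cK_\fp$. It then contains $E(\fp)$, which is normal over $E_\alpha$. By \eqref{eq:split}, $S\subseteq\cK_{\fp'}^\ur$, as required.
\end{proof}

\subsection{The lattice $D^+$}

\begin{proposition}\label{prop:lattice}
If $D$ is unramified, then $D=D^+[X_\Delta^{-1}]$ for a projective \'etale $\varphi_\Delta$-module $D^+\subseteq D$ over $E_\Delta^+$.
\end{proposition}

\begin{proof}
For each boundary prime $\fp$, choose a $\varphi_s$-fixed basis of $D$ over a finite unramified Galois extension of $\cK_\fp$. Let $\Lambda_\fp$ be the set of vectors in $\cK_\fp\otimes_{E_\Delta}D$ whose coordinates in this basis are integral. The Galois group acts on the basis by matrices over $\Fp$. By Galois descent for the valuation rings, $\Lambda_\fp$ is therefore an $\cO_\fp$-lattice on which $\varphi_s$ is \'etale. Put
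\[
D^+=\{x\in D\mid \text{the image of $x$ lies in $\Lambda_\fp$ for every $\fp$}\}.
\]
Clearly $D^+[X_\Delta^{-1}]=D$. By Lemma \ref{lem:proj} there is an embedding $D\subseteq E_\Delta^n$. For large $c$ it takes every $\Lambda_\fp$ into $X_\Delta^{-c}\cO_\fp^n$. Then $D^+\subseteq X_\Delta^{-c}(E_\Delta^+)^n$, so $D^+$ is finitely generated.

Let $u_1,\dots,u_m$ be a basis of $E_\Delta^+$ over its $p$-th powers. It remains such a basis after localization and completion, hence for $E_\Delta$, $\cO_\fp$ and $\cK_\fp$. So the unique expression \eqref{eq:cartier}, with $\tau=\varphi_s$, exists in each of $D$, $\Lambda_\fp$ and $\cK_\fp\otimes_{E_\Delta}D$. By uniqueness, $x\in D$ lies in $D^+$ if and only if every $\psi_jx$ does. Thus $\varphi_s$ is \'etale on $D^+$, and $D^+$ is projective by Lemma \ref{lem:proj}.

Let $\alpha\in\Delta$. Finite generation gives $\varphi_\alpha(D^+)\subseteq X_\Delta^{-c}D^+$ for large $c$. For $x\in D^+$ and all $n\ge0$ we then have
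\[
\varphi_s^n(\varphi_\alpha x)=\varphi_\alpha(\varphi_s^nx)\in X_\Delta^{-c}D^+ .
\]
In a fixed basis, $\varphi_s^n$ raises coordinates to the power $p^n$. So the coordinates of $\varphi_\alpha x$ are integral at every $\fp$, that is, $\varphi_\alpha x\in D^+$. The linearization of $\varphi_\alpha$ on $D^+$ is surjective, because that of $\varphi_s$ is. It is injective, because its source is projective and it becomes bijective after inverting $X_\Delta$.
\end{proof}

\section{The equivalence of categories}\label{sec:equiv}

\subsection{The functor $\DD$}

For $V$ in $\Rep$ and $D$ in $\Det$, define as in \cite{RWZ}
\[
\DD(V)=(E_\Delta^\sep\otimes V)^{\cH_\Delta},\qquad
\VV(D)=\bigcap_{\alpha\in\Delta}\big(E_\Delta^\sep\otimes_{E_\Delta}D\big)^{\varphi_\alpha=\mathrm{id}} ,
\]
where $\cG_\Delta$ acts diagonally on both tensor products.

\begin{lemma}\label{lem:phiinv}
The elements of $E_\Delta^\sep$ fixed by all the $\varphi_\alpha$ are those of $\Fp$.
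\end{lemma}

\begin{proof}
Such an element is a Laurent series in some $E'_\Delta$. Multiplying the $\alpha$-th exponent by $p$ maps its support onto itself, for every $\alpha$. So it is a constant, lying in $\bigotimes_\alpha k'_\alpha$. For any $\Fp$-vector space $B$, the kernel of $\varphi_\alpha-1$ on $k'_\alpha\otimes B$ is $B$. Apply this to each factor in turn.
\end{proof}

\begin{proposition}\label{prop:D}
For $V$ in $\Rep$, the module $\DD(V)$ lies in $\Det$, and $\VV(\DD(V))\cong V$ naturally in $V$.
\end{proposition}

\begin{proof}
Choose a finite Galois extension $E'$ such that $\cH_\Delta$ acts on $V$ through the quotient $Q=\prod_\alpha\Gal(E'_\alpha/E_\alpha)$. By \eqref{eq:Hinv} for $E'_\Delta$, we have $\DD(V)=(E'_\Delta\otimes V)^Q$. Galois descent gives
\[
E'_\Delta\otimes_{E_\Delta}\DD(V)\cong E'_\Delta\otimes V .
\]
The right side is an \'etale $\varphi_\Delta$-module. By faithful flatness, so is $\DD(V)$. The action of $\cG_\Delta$ on $\DD(V)$ factors through $G_\Delta$. Now extend scalars to $E_\Delta^\sep$ and apply Lemma \ref{lem:phiinv}.
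\end{proof}

\subsection{The functor $\VV$}

We first treat modules over $k_\Delta$.

\begin{lemma}\label{lem:nucleus}
Let $M$ be an \'etale $\varphi_\Delta$-module over $k_\Delta$. Let $\alpha\in\Delta$, and put $k=k_\alpha$ and $B=\bigotimes_{\beta\ne\alpha}k_\beta$. Then $M=BW$ for some finite dimensional $k$-subspace $W$ stable under $\varphi_\alpha$.
\end{lemma}

\begin{proof}
The map $\tau=\prod_{\beta\neq\alpha}\varphi_\beta$ fixes $k$ and is the Frobenius of $B$, while $\varphi_\alpha$ fixes $B$. A basis $u_1,\dots,u_m$ of $B$ over $B^p$ is also a basis of $k_\Delta$ over $\tau(k_\Delta)$. So \eqref{eq:cartier} defines operators $\psi_j$ on $M$. By uniqueness they are $k$-linear, they commute with $\varphi_\alpha$, and
\[
\psi_j(b^px)=b\,\psi_j(x)\qquad(b\in B,\ x\in M).
\]
For a subset $Y\subseteq M$, let $\Psi(Y)$ be the $k$-span of $\bigcup_j\psi_j(Y)$.

Choose a finite dimensional $k$-subspace $U$ with $BU=M$. The ring $B$ is a localization of a finitely generated subring $B_1$, and $B_1U=B_1^pU'$ for some finite dimensional $k$-subspace $U'$. Choose a common denominator $g\in B_1\cap B^\times$ such that $\varphi_\alpha(U)$ and $\Psi(U')$ lie in $g^{-1}B_1U$. Put $B_0=B_1[g^{-1}]$. Then
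\[
M_0=B_0U=B_0^pU'
\]
is stable under $\varphi_\alpha$ and under the $\psi_j$.

Fix generators $z_1,\dots,z_r$ of the ring $B_0$. For real $n\ge 0$, let $U_n$ be the sum of the spaces $z^eU$ over the monomials $z^e$ of degree at most $n$. The $U_n$ are finite dimensional, with union $M_0$. Choose $c>0$ such that $\Psi(z^eU)\subseteq U_c$ whenever all exponents in $z^e$ are less than $p$. Every monomial is such a $z^e$ times the $p$-th power of a monomial. Hence
\[
\Psi(U_n)\subseteq U_{n/p+c} .
\]
So $\Psi(U_{3c})\subseteq U_{3c}$, and for each $n$ we have $\Psi^l(U_n)\subseteq U_{3c}$ once $l$ is large. The decreasing sequence $\Psi^l(U_{3c})$ therefore stabilizes at a finite dimensional space $Z$ with
\[
\Psi(Z)=Z,\qquad\text{and}\qquad \Psi^l(U_n)\subseteq Z\ \text{ for each $n$ and all large $l$}.
\]
Since $\varphi_\alpha(Z)$ lies in some $U_n$, for large $l$ we get
\[
\varphi_\alpha(Z)=\varphi_\alpha(\Psi^lZ)\subseteq\Psi^l(\varphi_\alpha Z)\subseteq Z .
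\]
Iterating \eqref{eq:cartier} gives $U\subseteq B\,\tau^l(\Psi^lU)\subseteq B\,\tau^l(Z)$ for large $l$. Take $W=\tau^l(Z)$.
\end{proof}

\begin{proposition}\label{prop:residue}
Every \'etale $\varphi_\Delta$-module $M$ over $k_\Delta$ becomes trivial after finite separable extensions of the fields $k_\alpha$.
\end{proposition}

\begin{proof}
We use induction on $|\Delta|$, the empty case being clear. Take $\alpha,k,B,W$ as in Lemma \ref{lem:nucleus}. The linearization $k\otimes_{\varphi_\alpha,k}M\to M$ is injective. Hence so is $k\otimes_{\varphi_\alpha,k}W\to W$, which is then bijective. By Lemma \ref{lem:lang} we may enlarge $k$ so that $W$ has a $\varphi_\alpha$-fixed basis.

Let $M'$ be the $B$-module of $\varphi_\alpha$-fixed vectors of $M$. The map $k\otimes M'\to M$ is surjective, because $M=BW$. Suppose it is not injective. Take a shortest nontrivial relation $\sum a_ix_i=0$ over $k$ among $\Fp$-independent vectors $x_i\in M'$, with $a_1=1$. Then $\sum(a_i^p-a_i)x_i=0$ is shorter, so all $a_i$ lie in $\Fp$, a contradiction. Thus $M=k\otimes M'$. As $k$ is faithfully flat over $\Fp$, the module $M'$ is an \'etale $\varphi_{\Delta\setminus\{\alpha\}}$-module over $B$. Apply the induction hypothesis to $M'$.
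\end{proof}

We can now prove the theorem of Ray, Wei and Z\'abr\'adi.

\begin{theorem}\label{thm:main}
The functor $\DD\colon\Rep\to\Det$ is an equivalence of categories, with quasi-inverse $\VV$.
\end{theorem}

\begin{proof}
Let $D$ be an object of $\Det$. By Proposition \ref{prop:D}, it remains to show that $\VV(D)$ lies in $\Rep$ and that $\DD(\VV(D))\cong D$ naturally.

\medskip
\noindent{\bf Step 1.} \emph{There is a finite extension $E'$ such that $E'_\Delta\otimes_{E_\Delta}D$ is a trivial $\varphi_\Delta$-module.}

In this step we forget $G_\Delta$, and we are free to replace the $E_\alpha$ by finite separable extensions. By Propositions \ref{prop:unram} and \ref{prop:lattice}, we may assume $D=D^+[X_\Delta^{-1}]$ with $D^+$ projective and \'etale over $E_\Delta^+$. Let $I=(X_\alpha\mid\alpha\in\Delta)$. Then $D^+/ID^+$ is an \'etale $\varphi_\Delta$-module over $k_\Delta$. Proposition \ref{prop:residue} provides finite separable extensions $k'_\alpha/k_\alpha$ that trivialize it. After base change to the fields $k'_\alpha((X_\alpha))$, we may assume that $D^+/ID^+$ has a basis $\overline e_1,\dots,\overline e_n$ fixed by all the $\varphi_\alpha$.

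The module $D^+$ is $I$-adically complete, and $\varphi_s(I^jD^+)\subseteq I^{pj}D^+$. So $1-\varphi_s$ is bijective on $ID^+$, with inverse $\sum_{j\ge0}\varphi_s^j$. Therefore each $\overline e_i$ has a unique $\varphi_s$-fixed lift $e_i\in D^+$. Since $\varphi_\alpha(e_i)$ is another such lift, it equals $e_i$. By Nakayama's lemma and projectivity, $e_1,\dots,e_n$ is a basis of $D^+$, and hence of $D$.

\medskip
\noindent{\bf Step 2.} \emph{$V=\VV(D)$ is a continuous finite dimensional representation of $\cG_\Delta$.}

By Step 1 and Lemma \ref{lem:phiinv}, $V$ is the $\Fp$-span of a basis of $E'_\Delta\otimes_{E_\Delta}D$. So $V$ is finite dimensional, and the natural map
\begin{equation}\label{eq:comparison}
E_\Delta^\sep\otimes V\longrightarrow E_\Delta^\sep\otimes_{E_\Delta}D
\end{equation}
is bijective. Moreover, the kernel $\cH'$ of the action of $\cH_\Delta$ on $V$ is open in $\cH_\Delta$. It is thus a closed normal subgroup of $\cG_\Delta$. The profinite group $\cG_\Delta/\cH'$ is an extension of $G_\Delta$ by a finite group. So it is locally isomorphic to $G_\Delta$, and is a $p$-adic Lie group. Let $h$ be the order of $\GL(V)$. The $h$-th power map of $\cG_\Delta/\cH'$ has invertible differential at $1$, so its image is a neighbourhood of $1$. This image acts trivially on $V$. Hence the action is continuous.

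\medskip
\noindent{\bf Step 3.} \emph{$\DD(V)\cong D$.}

The map \eqref{eq:comparison} is natural in $D$, and commutes with $\cG_\Delta$ and with the $\varphi_\alpha$. Take $\cH_\Delta$-invariants. On the left we get $\DD(V)$. On the right we get $D$, by \eqref{eq:Hinv} and the projectivity of $D$.
\end{proof}

The complements in \cite{RWZ} follow as well. In particular, the theorem is unchanged if \'etale $(\varphi_\Delta,G_\Delta)$-modules are required to be free.

\begin{corollary}
The equivalence respects tensor products and duals, and every object of $\Det$ is a free $E_\Delta$-module.
\end{corollary}

\begin{proof}
Fixed bases give fixed bases of tensor products and of duals. With Step 1 and Lemma \ref{lem:phiinv}, this proves the first assertion.

For the second (compare \cite[Lemma 3.4]{Zabradi}), write the object as $\DD(V)$. Take $E'$ and $Q=\prod_\alpha Q_\alpha$ as in the proof of Proposition \ref{prop:D}. By \eqref{eq:basechange} and Galois descent, $\DD(V)$ is the base change to $E_\Delta$ of
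\[
P=\Big(\bigotimes_\alpha E'_\alpha\otimes V\Big)^Q .
\]
We show by induction on $|\Delta|$ that $P$ is free over $\bigotimes_\alpha E_\alpha$. Fix $\alpha$ and put $Q'=\prod_{\beta\ne\alpha}Q_\beta$. The $E_\alpha$-linear representations $(E'_\alpha\otimes V)^{Q_\alpha}$ and $E_\alpha\otimes V$ of $Q'$ become isomorphic over $E'_\alpha$, by Galois descent. The Noether--Deuring theorem \cite[\S29]{CR} says that finite dimensional representations which become isomorphic over a field extension are already isomorphic. Hence
\[
P\cong E_\alpha\otimes\Big(\bigotimes_{\beta\neq\alpha}E'_\beta\otimes V\Big)^{Q'},
\]
which is free by induction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anderson} G. W. Anderson, \emph{An elementary approach to $L$-functions mod $p$}, J. Number Theory \textbf{80} (2000), 291--303.

\bibitem{Andreatta} F. Andreatta, \emph{Generalized ring of norms and generalized $(\varphi,\Gamma)$-modules}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{39} (2006), 599--647.

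\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron Models}, Springer, 1990.

\bibitem{CKZ} A. Carter, K. S. Kedlaya and G. Z\'abr\'adi, \emph{Drinfeld's lemma for perfectoid spaces and overconvergence of multivariate $(\varphi,\Gamma)$-modules}, Doc. Math. \textbf{26} (2021); arXiv:1808.03964.

\bibitem{Colmez} P. Colmez, \emph{$(\varphi,\Gamma)$-modules et repr\'esentations du mirabolique de $\GL_2(\mathbb{Q}_p)$}, Ast\'erisque \textbf{330} (2010), 61--153.

\bibitem{CR} C. W. Curtis and I. Reiner, \emph{Representation Theory of Finite Groups and Associative Algebras}, Interscience, 1962.

\bibitem{Drinfeld} V. G. Drinfeld, \emph{Langlands' conjecture for $\GL(2)$ over functional fields}, Proceedings of the International Congress of Mathematicians (Helsinki, 1978), 565--574.

\bibitem{Eisenbud} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

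\bibitem{Fontaine} J.-M. Fontaine, \emph{Repr\'esentations $p$-adiques des corps locaux I}, The Grothendieck Festschrift II, Birkh\"auser, 1990, 249--309.

\bibitem{GL} A. Genestier and V. Lafforgue, \emph{Chtoucas restreints pour les groupes r\'eductifs et param\'etrisation de Langlands locale}, arXiv:1709.00978.

\bibitem{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Mathematics 224, Springer, 1971.

\bibitem{Katz} N. M. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Modular Functions of One Variable III, Lecture Notes in Mathematics 350, Springer, 1973, 69--190.

\bibitem{Kedlaya} K. S. Kedlaya, \emph{Simple connectivity of Fargues--Fontaine curves}, Ann. H. Lebesgue \textbf{4} (2021); arXiv:1806.11528.

\bibitem{Koeck} B. K\"ock, \emph{Belyi's theorem revisited}, Beitr\"age Algebra Geom. \textbf{45} (2004); arXiv:math/0108222.

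\bibitem{MacLane} S. MacLane, \emph{The universality of formal power series fields}, Bull. Amer. Math. Soc. \textbf{45} (1939), 888--890.

\bibitem{Marquis} N. Marquis, \emph{\'Equivalences de Fontaine multivariables Lubin-Tate et plectiques pour un corps local $p$-adique}, arXiv:2410.09475.

\bibitem{RWZ} J. Ray, F. Wei and G. Z\'abr\'adi, \emph{Multivariable $(\varphi,\Gamma)$-modules and representations of products of Galois groups: the case of imperfect residue field}, arXiv:2005.11887.

\bibitem{Scholl} A. J. Scholl, \emph{Higher fields of norms and $(\varphi,\Gamma)$-modules}, Doc. Math., Extra Volume Coates (2006), 685--709.

\bibitem{Zabradi} G. Z\'abr\'adi, \emph{Multivariable $(\varphi,\Gamma)$-modules and products of Galois groups}, Math. Res. Lett. \textbf{25} (2018); arXiv:1603.04231.

\end{thebibliography}

\end{document}
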